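\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}

\title{Spanning Thresholds of Symmetric Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid of rank $r$ on the $k$-subsets of $[n]$ that is invariant under all permutations of $[n]$. Let $Y$ be the random hypergraph that contains each $k$-set independently with probability $p$. Suppose that $k$ is fixed, and that either $n^j\log n\ll r\ll n^{j+1}$ for some integer $j\ge0$, or $r\gg n^{k-1}\log n$. With no further assumption on $M$, we prove that for every $\epsilon>0$
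$$\lim_{n\to\infty}\Pr[\,Y\text{ spans }M\,]=
\begin{cases}
0 & p=(1-\epsilon)\,r/\binom nk\\
1 & p=\min\{1,(1+\epsilon)\,r/\binom nk\}.
\end{cases}$$
If $r=o(n^j\log n)$ with $1\le j<k$, then the spanning threshold is asymptotically at most the threshold for covering all $j$-sets. In particular, the location of the homological connectivity threshold of random complexes follows from symmetry and a dimension count. We give applications to algebraic shifting of random complexes, to matrix and tensor completion, and to rigidity.
\end{abstract}

\section{Introduction}

The random graph $G(n,p)$ becomes connected at $p=\frac{\log n}{n}$, when its last isolated vertices disappear \cite{ER}. Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} found the same behaviour for the codimension one homology of random complexes. Both results locate the point at which a random set spans a certain matroid. Analogous theorems hold for generic rigidity in a fixed dimension \cite{LNPR} and for completion of tensors of a fixed rank \cite{HT}.

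For matroids of larger rank a second obstruction takes over, since a spanning set must have at least as many elements as the rank. Krivelevich, Lew and Michaeli \cite{KLM1} conjectured that this count determines the rigidity of $G(n,p)$ when $p\gg\frac{\log n}{n}$. Peled and Peleg \cite{PP} proved the conjecture for $p=o(n^{-1/2})$, and it is proved up to a constant factor in \cite{KLM2}.

All these proofs depend on the structure of the matroid at hand, such as the expansion of the coboundary operator in \cite{MW} or the gluing of rigid cliques in \cite{PP}. Here we show that both kinds of threshold are consequences of symmetry alone.

We first fix some terminology (see \cite{Oxley} for matroids). Let $k\ge2$ be fixed. The ground set $E$ is one of the following:
\begin{itemize}
\item the family of all $k$-subsets of $[n]$, acted on by $G=S_n$;
\item the family of all transversals of $k$ disjoint $n$-sets, acted on by $G=S_n^k$.
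\end{itemize}
Members of $E$ are called {\it edges}, and subsets of edges are called {\it faces}. The {\it star} $\St(\alpha)$ of a face $\alpha$ is the set of edges that contain it. If $|\alpha|=i$, then the size $N_i$ of the star is $\binom{n-i}{k-i}$ in the first case and $n^{k-i}$ in the second. Write $N=N_0=|E|$. Let $E(p)$ be the random subset of $E$ that contains each edge independently with probability $p$.

Let $M$ be a matroid on $E$ with rank function $\rk$, closure operator $\cl$ and rank $r=\rk(E)\ge1$. A set $Y$ {\it spans} $M$ if $\cl(Y)=E$. We call $M$ {\it symmetric} if $\rk(gY)=\rk(Y)$ for all $g\in G$ and $Y\subset E$. We consider an arbitrary sequence of symmetric matroids, one for each $n$. They need not be representable and, unlike the symmetric matroids of Kalai \cite{Ka90}, they need not be restrictions of one another. The notation $a\ll b$ means $a=o(b)$. Our main result is the following.

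\begin{theorem}\label{main}
Fix $0\le j<k$ and $0<\epsilon<1$. Let $M$ be a symmetric matroid of rank $r\gg n^j\log n$. If $j<k-1$, assume also that $r\ll n^{j+1}$. Then
$$\lim_{n\to\infty}\Pr[\,E(p)\text{ spans }M\,]=
\begin{cases}
0 & p=(1-\epsilon)\,r/N\\
1 & p=\min\{1,(1+\epsilon)\,r/N\}.
\end{cases}$$
\end{theorem}

When the rank is between $n^j$ and $n^j\log n$, uncovered faces of size $j$ can delay spanning. The next theorem bounds the delay.

\begin{theorem}\label{cover}
Fix $1\le j<k$ and $\epsilon>0$. Let $M$ be a symmetric matroid of rank $r=O(n^j\log n)$. If
$$p\ge(1+\epsilon)\frac{j\log n}{N_j}\qquad\text{and}\qquad p\gg\frac rN,$$
then $\Pr[\,E(p)\text{ spans }M\,]\to1$.
\end{theorem}

\noindent{\bf Remarks:}\\
1. For $r\ll n^j\log n$ the second condition in Theorem \ref{cover} follows from the first. The theorem is then sharp whenever every spanning set must cover all faces of size $j$. Indeed, the second moment method shows that for $p=(1-\epsilon)\frac{j\log n}{N_j}$ some such face is uncovered with probability $1-o(1)$.\\
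2. Over any field, the boundaries of the $(k-1)$-simplices on $[n]$ form a symmetric matroid of rank $\binom{n-1}{k-1}$. A set $Y$ spans it if and only if the complex with full $(k-2)$-skeleton and top faces $Y$ has $\widetilde H_{k-2}=0$. Theorem \ref{cover} with $j=k-1$ thus gives the threshold $\frac{(k-1)\log n}{n}$ of \cite{LM,MW}. It does not give their finer bound on the width of the transition.\\
3. Neither restriction on $r$ in Theorem \ref{main} can be dropped. Let $1\le j<k$ and $1\le d\ll\log n$, and give $d$ slots to each face of size $j$. Call a set of edges independent if its members can be placed in distinct slots, each in a slot of one of its subsets. This transversal matroid has rank $\Theta(dn^j)$, and by Remark 1 its threshold is much larger than $r/N$.

\medskip
We record three applications. For the first, let $x$ be a generic $n\times n$ matrix in any characteristic, and let $x_{\rho\tau}$ be its minor on the $k$-sets $\rho,\tau$. The {\it exterior shifting} $\Sh(Y)$ of $Y\subset\binom{[n]}k$ is the lexicographically first set of $k$-sets $\rho$ that indexes a row basis of $(x_{\rho\tau})_{\tau\in Y}$. It has $|Y|$ members, and the homology in Remark 2 vanishes exactly when it contains the first $\binom{n-1}{k-1}$ sets (see \cite{Ka02}). Part (i) below describes the shifting at all densities well above the homological connectivity threshold. Part (iii) is the conjecture of \cite{KLM1}.

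\begin{corollary}\label{apps}
For fixed $0<\epsilon<1$, each of the following holds with probability $1-o(1)$.
\begin{itemize}
\item[(i)] If $E=\binom{[n]}k$ and $p\gg\frac{\log n}n$, then $\Sh(E(p))$ contains the lexicographically first $\lfloor(1-\epsilon)pN\rfloor$ sets.
\item[(ii)] Let $X\subset K^E$ be an irreducible $G$-invariant variety over an algebraically closed field $K$, whose dimension $r$ is as in Theorem \ref{main}. If $p\ge(1+\epsilon)r/N$, then a generic point of $X$ is determined, up to finitely many possibilities, by its coordinates in $E(p)$.
\item[(iii)] If $p\gg\frac{\log n}n$, then $G(n,p)$ is generically rigid in dimension $d=\lfloor(1-\epsilon)(1-\sqrt{1-p})n\rfloor$.
\end{itemize}
\end{corollary}

\begin{proof}
In each case we apply Theorem \ref{main}. For (i) use the column matroid of the first $r=\lfloor(1-\epsilon)pN\rfloor$ rows of the invertible matrix $(x_{\rho\tau})$. It is symmetric because permuting the columns of $x$ preserves genericity. For (ii) use the algebraic matroid, in which $\rk(Y)$ is the dimension of the projection of $X$ to $K^Y$. For (iii) use the rigidity matroid. Its rank is $\binom n2-\binom{n-d}2\le(1-\epsilon^2+o(1))pN$.
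\end{proof}

Part (ii) covers matrices and tensors of growing rank, and any other polynomial model that treats the indices alike. No formula for $\dim X$ is needed.

The first case of Theorem \ref{main} is immediate, since there $|E(p)|<r$ with probability $1-o(1)$. For the remaining assertions we use continuous time. Give each edge an independent Poisson clock of rate $1$, and let $Y_t$ be the set of edges whose clocks have rung by time $t$. Thus $Y_t$ is distributed as $E(1-e^{-t})$. Let
$$U(Y)=E\setminus\cl(Y),\qquad u(t)=\Pr[\,\sigma\in U(Y_t)\,].$$
The function $u$ is decreasing and does not depend on the edge $\sigma$. A union bound over a basis gives
\begin{equation}\label{basis}
\Pr[\,Y_t\text{ does not span }M\,]\le r\,u(t).
\end{equation}
The rank of $Y_t$ increases at rate $|U(Y_t)|$, so
\begin{equation}\label{area}
t\,u(t)\le\int_0^tu(x)\,dx=\frac{\Ex\rk(Y_t)}N\le\frac rN.
\end{equation}
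We will prove the following estimates.

\begin{theorem}\label{est}
\begin{itemize}
\item[(a)] Let $M$ be as in Theorem \ref{main}, with $r/N$ bounded away from $1$. Define $t_c$ by $1-e^{-t_c}=r/N$. Then $u((1+\epsilon)t_c)\le n^{-2k}$ for all large $n$.
\item[(b)] Let $1\le j<k$, $\log n\le TN_j\le\log^{3/2}n$ and $r\ll TN$. Then
$$u(T)\le\max\bigl\{n^{-2k},\,e^{-(1-o(1))TN_j}\bigr\}.$$
\end{itemize}
\end{theorem}

In Theorem \ref{main} we may assume that $(1+\epsilon)r/N<1$. Since $1-e^{-(1+\epsilon)t_c}\le(1+\epsilon)r/N$, the theorem follows from (a) and (\ref{basis}). In Theorem \ref{cover} we may assume by monotonicity that $pN_j\le\frac12\log^{3/2}n$. It then follows from (\ref{basis}) and (b) with $T=-\log(1-p)$.

The idea of combining (\ref{area}) with a sharp threshold for $u$ is due to Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{KKMPSU}. They used it, along with the theorem of Bourgain and Kalai \cite{BK}, for Reed--Muller and other codes of constant rate. Counting rank increments also gives a dense closure in \cite{LP,LNPR,PP}, where the proof is then completed by geometric arguments. Our difficulty is that $r/N$ may be polynomially small. In that range symmetric monotone events can have coarse thresholds, and we must moreover follow $u$ down to $n^{-2k}$.

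The proof has three ingredients. In Section \ref{s:poly} we show that small sets of edges have little effect on the event $\sigma\in\cl(Y_t)$, and deduce a first bound on $u$. In Section \ref{s:star} we bound the probability that prescribed edges all lie in $U(Y_t)$. In Section \ref{s:fourier} we show that these probabilities control the Fourier spectrum of the event. Theorem \ref{est} is derived in Section \ref{s:final}. Throughout, $j$ and $k$ are fixed, $n$ is large, and $c,c_i$ are positive constants independent of $n$. We write $\Po(\mu)$ for a Poisson variable of mean $\mu$.

\section{A first bound on $u(t)$}\label{s:poly}

Under the hypotheses of Theorem \ref{est}(a), the time $t_c=\Theta(r/N)$ is bounded. The number $D=t_cN_j=\Theta(r/n^j)$ satisfies $\log n\ll D=O(n)$. Moreover $t_cN_{j+1}$ is bounded, and tends to $0$ if $j<k-1$.

\begin{proposition}\label{poly}
Under these hypotheses, for every fixed $0<\delta\le1$ there is a $c>0$ such that $u((1+2\delta)t_c)\le D^{-c}$.
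\end{proposition}

The proof uses two general claims. The first says that random edges soon span most of what a small set $Z$ would add.

\begin{claim}\label{sprinkle}
Fix $Y,Z\subset E$ and let $W_s=\cl(Y\cup Z)\setminus\cl(Y\cup Y_s)$. Then for all $s,x>0$
$$\Ex|W_s|\le\frac{|Z|}s,\qquad\Pr[\,|W_s|\ge x\,]\le\Pr[\,\Po(xs)\le|Z|\,].$$
\end{claim}

\begin{proof}
The integer $\rk(Y\cup Y_y\cup Z)-\rk(Y\cup Y_y)$ lies in $[0,|Z|]$, and by submodularity it is non-increasing in $y$. It drops by one whenever the clock of an edge in the current set $W_y$ rings. So there are at most $|Z|$ such rings. They occur at the non-increasing rate $|W_y|$, which gives $s\,\Ex|W_s|\le|Z|$. As long as $|W_y|\ge x$, the rings of the first $\lceil x\rceil$ edges of $W_y$ form a Poisson process of rate $\lceil x\rceil$. This gives the second bound.
\end{proof}

We next recall some Fourier analysis (see \cite{OD}). Let $Y$ be a random subset of a finite set, containing each element independently with probability $p=1-e^{-t}$. A real function $f$ of $Y$ has an expansion $f=\sum_F\hat f(F)\chi_F$ in the orthonormal basis
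$$\chi_F(Y)=\prod_{\tau\in F}\frac{1_{\tau\in Y}-p}{\sqrt{p(1-p)}}.$$
Let
$$\partial_Ff(Y)=\sum_{H\subset F}(-1)^{|F\setminus H|}f((Y\setminus F)\cup H),\qquad I_F(f)=\Ex(\partial_Ff)^2.$$
Then
\begin{equation}\label{coef}
\hat f(F)=(p(1-p))^{|F|/2}\,\Ex\,\partial_Ff,\qquad
(p(1-p))^{|F|}I_F(f)=\sum_{F'\supset F}\hat f(F')^2.
\end{equation}
If $f$ is monotone and $\{0,1\}$-valued, then the Margulis--Russo formula gives
\begin{equation}\label{russo}
J(f):=\sum_F|F|\hat f(F)^2=p(1-p)\sum_\tau I_\tau(f)=p\,\Bigl|\frac d{dt}\Ex f\Bigr|\le t\,\Bigl|\frac d{dt}\Ex f\Bigr|.
\end{equation}
Let $T_\rho$ be the operator that multiplies $\hat f(F)$ by $\rho^{|F|}$. The hypercontractive inequality of Keevash, Lifshitz, Long and Minzer \cite[Theorem 1.3]{KLLM} states that for $p\le\frac12$ and every real function $g$
\begin{equation}\label{hyper}
\|T_{1/5}\,g\|_4^4\le\|g\|_2^2\cdot\max_FI_F(g),
\end{equation}
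where the maximum includes $F=\emptyset$. The following form of Bourgain's sharp threshold theorem is obtained from (\ref{hyper}) as in \cite{KLLM}. We include the proof because we need it when $\Ex f$ is small.

\begin{claim}\label{boost}
Let $p\le\frac12$, let $L\ge1$ be an integer, and let $f$ be monotone and $\{0,1\}$-valued. If $\Pr[f(Y\cup F)\ne f(Y)]\le40000^{-L}$ whenever $|F|\le L$, then $J(f)\ge\frac L2\operatorname{Var}f$.
\end{claim}

\begin{proof}
Let $1\le|F|\le L$. Then $|\partial_Ff|\le2^L$, and $\partial_Ff(Y)=0$ unless $f(Y\setminus F)\ne f(Y\cup F)$. The last event is independent of the event $Y\cap F=\emptyset$, which has probability at least $2^{-L}$. Hence $I_F(f)\le8^L\cdot40000^{-L}=5000^{-L}$.

Fix $\tau$, and let $g$ be the part of $\partial_\tau f$ of degree less than $L$. By (\ref{coef}), $I_F(g)\le5000^{-L}$ for all $F$. Applying (\ref{hyper}) to $T_5g$ gives
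$$\|g\|_4^4\le625^L\cdot5000^{-L}\|g\|_2^2=8^{-L}\|g\|_2^2.$$
Since $|\partial_\tau f|$ is $\{0,1\}$-valued, H\"older's inequality gives
$$\|g\|_2^2=\Ex[g\,\partial_\tau f]\le\|g\|_4\,I_\tau(f)^{3/4}.$$
Therefore $\|g\|_2^2\le2^{-L}I_\tau(f)$. Multiplying by $p(1-p)$ and summing over $\tau$, we get
$$\sum_{1\le|F|\le L}\hat f(F)^2\le2^{-L}J(f)\le\frac{J(f)}L.$$
The sets with $|F|>L$ also contribute at most $J(f)/L$ to the variance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Fix $\sigma\in E$ and let
$$R=\{\tau\in E:|\tau\cap\sigma|>j\},\qquad v(t)=\Pr[\,\sigma\notin\cl(Y_t\setminus R)\,].$$
If $j=k-1$ then $R=\{\sigma\}$, and otherwise $t_c|R|=o(1)$. We have $e^{-|R|t}v(t)\le u(t)\le v(t)$, so (\ref{area}) gives
$$v(t)\,\frac{1-e^{-|R|t}}{|R|}\le1-e^{-t_c}.$$
In both cases it follows that
\begin{equation}\label{start}
v((1+\delta)t_c)\le1-c_1.
\end{equation}

Let $L=\lfloor\frac1{50}\log D\rfloor$. Choose a set $A$ of $kL$ vertices, with $L$ in each part in the partite case, and let
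$$Z=\{\tau\in E:|\tau\setminus A|\le j\}.$$
Then $|Z|=O(L^kn^j)$. Let $F\subset E\setminus R$ with $|F|\le L$. For every edge $\sigma'$ disjoint from $A$, some $g\in G$ maps $\sigma$ to $\sigma'$ and maps the vertices of $F$ outside $\sigma$ into $A$. This $g$ satisfies $gF\subset Z$. There are at least $N/2$ such edges $\sigma'$. Averaging over them and then using Claim \ref{sprinkle}, we obtain for every $s>0$
\begin{align*}
\Pr[\,\sigma\in\cl(Y_t\cup F)\setminus\cl(Y_t)\,]
&\le\frac2N\,\Ex|\cl(Y_t\cup Z)\setminus\cl(Y_t)|\\
&\le\frac{2|Z|}{sN}+2\bigl(u(t)-u(t+s)\bigr).
\end{align*}
Take $s=t_cD^{-1/2}$. Since $t_cN=\Theta(Dn^j)$, the first term is $O(L^kD^{-1/2})$. Call $t$ {\it good} if $u(t)-u(t+s)\le D^{-1/4}$. As $\int_0^\infty(u(t)-u(t+s))\,dt\le s$, the times that are not good have total measure at most $t_cD^{-1/4}$.

For $t\le3t_c$ the event $Y_t\cap R=\emptyset$ has probability bounded away from $0$, and it is independent of $Y_t\setminus R$. So for good $t\le3t_c$
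$$\Pr[\,\sigma\in\cl((Y_t\setminus R)\cup F)\setminus\cl(Y_t\setminus R)\,]=O(D^{-1/4})\le40000^{-L}.$$
Fix an integer $q$, independent of $n$, with $3t_c/q\le\log2$. View $Y_t\setminus R$ as the union of $q$ independent copies of $Y_{t/q}\setminus R$. The indicator of $\sigma\notin\cl(Y_t\setminus R)$ is then a monotone function of a random subset of $(E\setminus R)\times[q]$ with density at most $\frac12$. By Claim \ref{boost} and (\ref{russo}),
$$-t\,v'(t)\ge\frac L2\,v(t)(1-v(t))\qquad\text{for all good }t\le3t_c.$$
Thus the decreasing function $\log\frac v{1-v}$ drops by at least $\delta L/12$ between $(1+\delta)t_c$ and $(1+2\delta)t_c$. By (\ref{start}),
$$u((1+2\delta)t_c)\le c_1^{-1}e^{-\delta L/12}\le D^{-c}.$$
\end{proof}

\section{The probability that prescribed edges are not spanned}\label{s:star}

In this section and the next, $M$ is any symmetric matroid. Call a face $\alpha$ {\it $\eta$-heavy} for $Y$ if $|U(Y)\cap\St(\alpha)|\ge\eta|\St(\alpha)|$, and let
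$$h(t,\eta)=\max_{|\alpha|\le j}\Pr[\,\alpha\text{ is $\eta$-heavy for }Y_t\,].$$
We first show that heavy faces become very unlikely soon after $u$ becomes small.

\begin{proposition}\label{heavy}
Let $0<t_0<t_1<t$ and $\eta_0,\eta_1,b>0$. If $u(t_0)\le\eta_0/2$, then
$$h(t,\eta_0+\eta_1)\le2\Bigl(\frac{t_0}{t_1}\Bigr)^b+\Pr[\,\Po(\eta_1(t-t_1)N_j)\le b\,].$$
\end{proposition}

The proof uses a one-sided concentration inequality of the type introduced by Talagrand \cite[Section 2.3]{Ta}, which we prove by his inductive method. For a nonempty increasing family $\ca$ of subsets of $E$ let
$$\dist(Y,\ca)=\min\{|Z|:Y\cup Z\in\ca\}.$$

\begin{claim}\label{tal}
If $0<t_0<t_1$, then
$$\Ex\bigl[(t_1/t_0)^{\dist(Y_{t_1},\ca)}\bigr]\cdot\Pr[\,Y_{t_0}\in\ca\,]\le1.$$
\end{claim}

\begin{proof}
Let $p_i=1-e^{-t_i}$ and
$$a=\frac{p_1(1-p_0)}{p_0(1-p_1)}=\frac{e^{t_1}-1}{e^{t_0}-1}\ge\frac{t_1}{t_0}.$$
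We prove the claim with $a$ in place of $t_1/t_0$, for an arbitrary finite ground set, by induction on its size. The case of the empty ground set is trivial.

Pick an element $\tau$. On the remaining elements let $\ca_0=\{Y:Y\in\ca\}$ and $\ca_1=\{Y:Y\cup\{\tau\}\in\ca\}$. Denote their $p_0$-measures by $\mu_0\le\mu_1$, and let $x=\mu_0/\mu_1$. If $\tau\in Y$ then $\dist(Y,\ca)=\dist(Y\setminus\{\tau\},\ca_1)$. Otherwise
$$\dist(Y,\ca)=\min\{\dist(Y,\ca_0),\,1+\dist(Y,\ca_1)\},$$
where the first term is omitted if $\ca_0$ is empty. By induction, the product that we wish to bound is at most
$$\bigl(p_1+(1-p_1)\min\{1/x,a\}\bigr)\bigl(p_0+(1-p_0)x\bigr).$$
This function of $x$ is increasing on $[0,1/a]$ and convex on $[1/a,1]$. It equals $1$ both at $x=1/a$ and at $x=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heavy}]
Let $X=\St(\alpha)$ with $|\alpha|\le j$, and let
$$\ca=\{Y:|U(Y)\cap X|\le\eta_0|X|\}.$$
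Markov's inequality gives $\Pr[Y_{t_0}\in\ca]\ge\frac12$. By Claim \ref{tal}, except with probability $2(t_0/t_1)^b$ there is a set $Z$, depending only on $Y_{t_1}$, with $|Z|\le b$ and $Y_{t_1}\cup Z\in\ca$. If $\alpha$ is nevertheless $(\eta_0+\eta_1)$-heavy for $Y_t$, then
$$|\cl(Y_{t_1}\cup Z)\setminus\cl(Y_t)|\ge\eta_1|X|\ge\eta_1N_j.$$
Now condition on $Y_{t_1}$ and apply Claim \ref{sprinkle}.
\end{proof}

Call a sequence of edges $\tau_1,\ldots,\tau_m$ {\it scattered} if each $\tau_i$ has at most $j$ vertices in $\tau_1\cup\cdots\cup\tau_{i-1}$. For $F\subset E$ let $m(F)$ be the maximal length of a scattered sequence in $F$.

\begin{proposition}\label{joint}
If $m\le m(F)$ and $m\le\log^2n$, then for all $t,\eta>0$
$$\Pr[\,F\subset U(Y_t)\,]\le2\eta^m+m\,h(t,\eta).$$
\end{proposition}

\begin{proof}
Let $\tau_1,\ldots,\tau_m\in F$ be scattered. Put $A_i=\tau_1\cup\cdots\cup\tau_{i-1}$ and $\alpha_i=\tau_i\cap A_i$. Let $g\in G$ be uniformly random and independent of $Y_t$. By symmetry it suffices to bound the probability that all the edges $g\tau_i$ lie in $U(Y_t)$.

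The probability that some $g\alpha_i$ is $\eta$-heavy is at most $m\,h(t,\eta)$. Condition on $Y_t$ and on the restriction of $g$ to $A_i$. Then $g\tau_i$ is uniform among the edges that meet $gA_i$ exactly in $g\alpha_i$. These edges form a $1-O(m/n)$ fraction of $\St(g\alpha_i)$. So if $g\alpha_i$ is not $\eta$-heavy, the conditional probability that $g\tau_i\in U(Y_t)$ is at most $(1+O(m/n))\eta$. The product of these bounds over $i$ is at most $2\eta^m$.
\end{proof}

\section{A lower bound on the decay rate of $u(t)$}\label{s:fourier}

For $0<s<t$ let
$$\lambda=\frac{e^t-1}{e^s-1}.$$
We now convert bounds at time $t-s$ into fast decay at time $t$.

\begin{proposition}\label{rate}
Let $s<t$ and $L\le\log^2n$ be positive functions of $n$. Suppose that $u(t)\ge n^{-2k}$, that $\lambda\le\lambda_0$ for a constant $\lambda_0>1$, and that one of the following holds.
\begin{itemize}
\item[(A)] $tN_{j+1}=O(n^{-1/2})$, $u(t-s)=o(1)$, and $L\lambda_0^L\,h(t-s,\eta)=o(1)$ for a constant $0<\eta<\lambda_0^{-8k}$.
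\item[(B)] $tN_{j+1}=O(1)$, $L=O(\log n)$, and for a constant $c>0$ both $u(t-s)\le n^{-c}$ and $h(t-s,n^{-c})\le n^{-\omega(1)}$.
\end{itemize}
Then
$$-\frac{u'(t)}{u(t)}\ge(1-o(1))\frac Lt.$$
\end{proposition}

Fix $\sigma\in E$ and let $f(Y)$ be the indicator of $\sigma\in U(Y)$. Write $\hat f_t$ for its Fourier transform with respect to the distribution of $Y_t$, so that $\sum_F\hat f_t(F)^2=u(t)$. The key point is that an edge has no further influence on $f$ once it is spanned. This makes the following random restriction estimate effective.

\begin{claim}\label{restrict}
For every nonempty family $\cf$ of subsets of $E$
$$\sum_{F\in\cf}\hat f_t(F)^2\le u(t)\,\max_{F\in\cf}\ \lambda^{|F|}\Pr[\,F\cup\{\sigma\}\subset U(Y_{t-s})\,].$$
\end{claim}

\begin{proof}
For any function $\phi$ on the subsets of $E$ let
$$\nabla_F\phi(Y)=\sum_{H\subset F}(-1)^{|F\setminus H|}\phi(Y\cup H).$$
This equals $\partial_F\phi(Y)$ if $Y\cap F=\emptyset$, and vanishes otherwise. Since $\partial_F\phi(Y)$ does not depend on $Y\cap F$, it follows from (\ref{coef}) that
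\begin{equation}\label{nabla}
\hat\phi_t(F)=(e^t-1)^{|F|/2}\,\Ex\,\nabla_F\phi(Y_t).
\end{equation}
Write $Y_t=Y\cup Y'$, where $Y=Y_{t-s}$ and $Y'$ is an independent copy of $Y_s$. Let $a_Y(F)$ be the Fourier coefficients of the function $Y'\mapsto f(Y\cup Y')$ with respect to the distribution of $Y'$. Applying (\ref{nabla}) at the times $t$ and $s$ gives
$$\hat f_t(F)=\lambda^{|F|/2}\,\Ex\,a_Y(F).$$
If $\sigma\in\cl(Y)$, then $f(Y\cup Y')$ is identically zero. If $\tau\in\cl(Y)$, then $f(Y\cup Y')$ does not depend on whether $\tau\in Y'$. Hence $a_Y(F)=0$ unless $F\cup\{\sigma\}\subset U(Y)$. By the Cauchy--Schwarz inequality,
$$\hat f_t(F)^2\le\lambda^{|F|}\Pr[\,F\cup\{\sigma\}\subset U(Y)\,]\cdot\Ex\bigl[a_Y(F)^2\bigr].$$
Finally, $\sum_F\Ex[a_Y(F)^2]=u(t)$ by Parseval's identity.
\end{proof}

Claim \ref{restrict} and Proposition \ref{joint} handle the sets $F$ for which $m(F)$ is large. The other sets are few enough to be counted.

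\begin{claim}\label{count}
For all integers $\ell,m\ge1$
$$\sum_{|F|=\ell,\ m(F)\le m}\hat f_t(F)^2\le n^{km}\,\frac{\bigl(4(km)^k\,tN_{j+1}\bigr)^\ell}{\ell!}.$$
\end{claim}

\begin{proof}
Let $A$ be the union of a longest scattered sequence in $F$. There are at most $N^m\le n^{km}$ possibilities for $A$. By maximality, every edge of $F$ has at least $j+1$ vertices in $A$, and $E$ contains at most $(km)^kN_{j+1}$ such edges. By (\ref{coef}), each term of the sum is at most $(4t)^\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
By (\ref{russo}),
$$-t\,u'(t)\ge L\Bigl(u(t)-\sum_{|F|\le L}\hat f_t(F)^2\Bigr).$$
It therefore suffices to show that the sets with $|F|\le L$ contribute $o(u(t))$. In each case we divide these sets into three families.

(A) Let $\ell_0\to\infty$ so slowly that $\lambda_0^{\ell_0}u(t-s)\to0$. By Claim \ref{restrict}, the sets with $|F|\le\ell_0$ contribute $o(u(t))$. If $\ell_0<|F|\le L$ and $m(F)>|F|/8k$, then Proposition \ref{joint} gives
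$$\lambda^{|F|}\Pr[\,F\subset U(Y_{t-s})\,]\le2\bigl(\lambda_0\eta^{1/8k}\bigr)^{\ell_0}+L\lambda_0^L\,h(t-s,\eta)=o(1).$$
So these sets also contribute $o(u(t))$. By Claim \ref{count} with $m=\lfloor\ell/8k\rfloor$, the remaining sets contribute at most
$$\sum_{\ell_0<\ell\le L}n^{\ell/8}\bigl(4\ell^k\,tN_{j+1}\bigr)^\ell\le\sum_{\ell>\ell_0}n^{-\ell/4}=o(n^{-2k}).$$

(B) Let $\ell_0=\frac{c\log n}{2\log\lambda_0}$, and choose a constant integer $m$ with $\lambda_0^Ln^{-cm}\to0$. By Claim \ref{restrict}, the sets with $|F|\le\ell_0$ contribute at most $n^{-c/2}u(t)$. If $|F|\le L$ and $m(F)>m$, then
$$\lambda^{|F|}\Pr[\,F\subset U(Y_{t-s})\,]\le\lambda_0^L\bigl(2n^{-cm}+m\,h(t-s,n^{-c})\bigr)=o(1).$$
By Claim \ref{count}, the remaining sets contribute at most
$$n^{km}\sum_{\ell>\ell_0}\frac{c_2^\ell}{\ell!}=o(n^{-2k}).$$
\end{proof}

Proposition \ref{rate} holds for every choice of the sequences $s,t,L$. Its conclusion is therefore uniform in $t$ on any interval on which its hypotheses hold uniformly.

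\section{Proof of Theorem \ref{est}}\label{s:final}

We use the standard bound
\begin{equation}\label{poisson}
\Pr[\,\Po(\mu)\le b\,]\le e^{-\mu}(e\mu/b)^b\qquad(0<b\le\mu).
\end{equation}

\begin{proof}[Proof of part (a)]
Let $\delta=\epsilon/6$, $t_i=(1+i\delta)t_c$ and $D=t_cN_j$. Suppose that $u(t_6)>n^{-2k}$ for infinitely many $n$, and consider only these $n$. For $t\in[t_5,t_6]$ let
$$s=t-t_4,\qquad L=\frac{10k}\delta\log n.$$
Since $\delta t_c\le s<t\le2t_c$ and $t_c$ is bounded, $\lambda$ is at most a constant $\lambda_0>1$.

Apply Proposition \ref{heavy} to the times $t_2<t_3<t_4$, with $\eta_0=\eta_1=\eta/2$ and $b=\eta\delta D/4$. The Poisson mean is $2b$. By (\ref{poisson}), for every $\eta\ge4u(t_2)$
\begin{equation}\label{h4}
h(t_4,\eta)\le2(t_2/t_3)^b+(2/e)^b\le3e^{-c_3\eta D}.
\end{equation}
Proposition \ref{poly} gives $u(t_4)\le u(t_2)\le D^{-c_4}$. After passing to a subsequence, one of the following two cases holds for all $n$.

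(i) $t_cN_{j+1}\le n^{-1/2}$. Take $\eta=\frac12\lambda_0^{-8k}$. Since $D\gg\log n$, (\ref{h4}) gives $h(t_4,\eta)\le n^{-\omega(1)}$. So condition (A) of Proposition \ref{rate} holds.

(ii) $t_cN_{j+1}>n^{-1/2}$. Then $D=\Omega(n^{1/2})$, so $u(t_2)\le\frac14n^{-c}$ for some $0<c<\frac14$. By (\ref{h4}) with $\eta=n^{-c}$, condition (B) holds.

In both cases $-u'(t)/u(t)\ge L/4t_c$ throughout $[t_5,t_6]$. Integration gives
$$u(t_6)\le e^{-\delta L/4}=n^{-5k/2},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of part (b)]
We may assume that $u(T)>n^{-2k}$. Fix $0<\gamma<\frac1{10}$. Choose a constant $0<\beta\le\gamma$ so small that $\lambda_0=e^{(1+2\gamma)\beta}$ satisfies $1-\gamma<\lambda_0^{-8k}$. For $t\in[\gamma T,T]$ let
$$s=(1-\beta)t,\qquad D=tN_j,\qquad L=(1-7\gamma)D.$$
We check condition (A) with $\eta=1-\gamma$. Since $T\to0$, we have $\lambda\to(1-\beta)^{-1}<\lambda_0$. Also $tN_{j+1}=O(n^{-1}\log^{3/2}n)$, and $u(\beta t)=o(1)$ by (\ref{area}).

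Let $\kappa=(tN/r)^{1/2}$, which tends to infinity. By (\ref{area}), $u(t/\kappa)\le1/\kappa$. Apply Proposition \ref{heavy} to the times $t/\kappa<\gamma\beta t<\beta t$, with
$$\eta_0=\gamma,\qquad\eta_1=1-2\gamma,\qquad b=\frac D{\sqrt{\log\kappa}}.$$
The first term of the bound is $2(\gamma\beta\kappa)^{-b}=e^{-\omega(D)}$. In the second term the Poisson mean is $(1-2\gamma)(1-\gamma)\beta D\ge(1-3\gamma)\beta D$, while $b=o(D)$. By (\ref{poisson}),
$$h(\beta t,1-\gamma)\le e^{-(1-4\gamma)\beta D}.$$
On the other hand, $\lambda_0^L\le e^{(1-5\gamma)\beta D}$. Therefore
$$L\lambda_0^L\,h(t-s,\eta)\le De^{-\gamma\beta D}=o(1).$$
Proposition \ref{rate} now gives $-u'(t)/u(t)\ge(1-8\gamma)N_j$ throughout $[\gamma T,T]$. Hence $u(T)\le e^{-(1-9\gamma)TN_j}$ for large $n$. Since $\gamma$ can be arbitrarily small, (b) follows.
\end{proof}

\section{Concluding Remarks}

Outside the logarithmic windows above the powers of $n$, every symmetric matroid of rank $r$ is spanned by $(1+o(1))r$ random edges. Inside the windows our results are less complete. For $r\ll n^j\log n$ we have the asymptotically best bound that holds for all such matroids, but no hitting time theorem. For $r=\Theta(n^j\log n)$ with $j\ge1$, Theorem \ref{cover} determines the threshold only up to a constant factor. Is the threshold in this range asymptotically largest for the transversal matroid of Remark 3, now with $d=\Theta(\log n)$? For rigidity, the competition between the degree obstruction and the rank obstruction in this range was determined in \cite{PP}.

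It would also be interesting to know how small the term $o(r)$ can be made uniformly over all symmetric matroids, and how fast $k$ may grow with $n$.

\begin{thebibliography}{99}

\bibitem{BK}
J. Bourgain and G. Kalai, Influences of variables and threshold intervals under group symmetries, {\it Geom. Funct. Anal.} {\bf 7} (1997) 438--461.

\bibitem{ER}
P. Erd\H{o}s and A. R\'enyi, On random graphs I, {\it Publ. Math. Debrecen} {\bf 6} (1959) 290--297.

\bibitem{HT}
H. Hamaguchi and S. Tanigawa, Sample complexity of low-rank tensor recovery from uniformly random entries, arXiv:2408.03504.

\bibitem{Ka90}
G. Kalai, Symmetric matroids, {\it J. Combin. Theory Ser. B} {\bf 50} (1990) 54--64.

\bibitem{Ka02}
G. Kalai, Algebraic shifting, {\it Adv. Stud. Pure Math.} {\bf 33} (2002) 121--163.

\bibitem{KLLM}
P. Keevash, N. Lifshitz, E. Long and D. Minzer, Hypercontractivity for global functions and sharp thresholds, {\it J. Amer. Math. Soc.} {\bf 37} (2024) 245--279. Numbering as in arXiv:1906.05568.

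\bibitem{KLM1}
M. Krivelevich, A. Lew and P. Michaeli, Rigid partitions: from high connectivity to random graphs, arXiv:2311.14451.

\bibitem{KLM2}
M. Krivelevich, A. Lew and P. Michaeli, Combinatorial sufficient conditions for graph rigidity and applications to random graphs, arXiv:2602.23713.

\bibitem{KKMPSU}
S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c{S}a\c{s}o\u{g}lu and R. Urbanke, Reed--Muller codes achieve capacity on erasure channels, {\it IEEE Trans. Inform. Theory} {\bf 63} (2017) 4298--4316.

\bibitem{LNPR}
A. Lew, E. Nevo, Y. Peled and O. E. Raz, Sharp threshold for rigidity of random graphs, {\it Bull. Lond. Math. Soc.} {\bf 55} (2023) 490--501.

\bibitem{LM}
N. Linial and R. Meshulam, Homological connectivity of random 2-complexes, {\it Combinatorica} {\bf 26} (2006) 475--487.

\bibitem{LP}
T. {\L}uczak and Y. Peled, Integral homology of random simplicial complexes, {\it Discrete Comput. Geom.} {\bf 59} (2018) 131--142.

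\bibitem{MW}
R. Meshulam and N. Wallach, Homological connectivity of random $k$-dimensional complexes, {\it Random Structures Algorithms} {\bf 34} (2009) 408--417.

\bibitem{OD}
R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Oxley}
J. Oxley, {\it Matroid Theory}, 2nd Edition, Oxford University Press, 2011.

\bibitem{PP}
Y. Peled and N. Peleg, On the rigidity of random graphs in high-dimensional spaces, arXiv:2412.13127.

\bibitem{Ta}
M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, {\it Publ. Math. IH\'ES} {\bf 81} (1995) 73--205.

\end{thebibliography}
\end{document}
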